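\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\asc}{\operatorname{Asc}}
\newcommand{\desc}{\operatorname{Desc}}
\newcommand{\ris}[2]{\langle #1\rangle_{#2}}
\newcommand*\pFq[4]{{}_{#1}\phi_{#2}\biggl(\genfrac..{0pt}{}{#3}{#4};q,q\biggr)}
\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{$q$-Bernoulli--Carlitz numbers and summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chapoton and Zeng showed that Carlitz's $q$-Bernoulli numbers, and a
four-parameter family of linear combinations of them, are moments of big
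$q$-Jacobi polynomials. We give a short proof, in which the recurrence defining
these numbers is read as a rule of summation by parts. Orthogonality, norms and
Hankel determinants come out together. No hypergeometric summation and no known
property of the polynomials is used.
\end{abstract}

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Nous redémontrons le théorème de Chapoton et Zeng qui identifie les nombres de
$q$-Bernoulli--Carlitz, et certaines de leurs combinaisons linéaires, à des
moments. Une sommation par parties fournit à la fois l'orthogonalité, les normes
et les déterminants de Hankel, sans formule de sommation hypergéométrique.
\end{abstract}

\section*{Introduction}

The polynomials whose moments are the Bernoulli numbers go back to Touchard
\cite{touchard}. Wyman and Moser \cite{wyman_moser} found an explicit expression
for them, and Carlitz \cite{carlitz_touchard} related them to the polynomials of
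Bateman. The Hankel determinant of the Bernoulli numbers was evaluated by
Al-Salam and Carlitz \cite{alsalam_carlitz}. Fulmek and Krattenthaler
\cite[Theorem 23]{fulmek_kratt} later placed it in a family with four integer
parameters, attached to the continuous Hahn polynomials. Accounts of this
history can be found in \cite{koelink,gessel_zeng}.

Chapoton and Zeng \cite{chapoton_zeng} carried these results over to the
$q$-Bernoulli numbers $\beta_n$ of Carlitz \cite{carlitz_qbern}. Their general
theorem \cite[Theorem 6.1]{chapoton_zeng} says that the linear form
$\Psi\colon x^n\mapsto\beta_n$, multiplied by a polynomial weight $w_{a,b,c,d}$,
is the moment form of a family of big $q$-Jacobi polynomials. The numbers
$\beta_n$, $\beta_{n+1}$ and $\beta_{n+2}$ correspond to three choices of the
parameters.

Their proof has three ingredients. The first is the value of $\Psi$ on a product
of two $q$-binomial polynomials, which Chapoton and Essouabri
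\cite[Prop.~3.5]{chap_essouabri} obtained from the $q$-Pfaff--Saalschütz sum and
a further ${}_3\phi_2$ identity. The second is the $q$-Vandermonde sum. The
third is the orthogonality and the recurrence of the big $q$-Jacobi polynomials,
taken from \cite{koekoek_book}. Chern and Jiu \cite{chern_jiu} follow the same
plan for the $q$-Euler numbers.

The aim of this note is to prove the general theorem without any of these
ingredients. The definition of the $\beta_n$ amounts to $\Psi(\Delta F)=F'(0)$,
where $\Delta$ is a divided difference. So one may sum by parts, with no
boundary term, in the presence of a double zero at the origin. Next, the divided
difference of a weight is a combination of two neighbouring weights. Applying
$\Psi$ to this relation evaluates $\Psi(w_{a,b,c,d})$. Iterating it produces the
${}_3\phi_2$ polynomials, and $n$ summations by parts show that they are
orthogonal.

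The tools are classical. The operator $\Delta$ is due to Hahn \cite{hahn}.
Deducing orthogonality from a raising operator is the method of Rodrigues.
Koornwinder \cite[\S 2.3]{koornwinder} applies it, with a Jackson integral, to
the big $q$-Jacobi polynomials of \cite{andrews_askey}, and Lemma \ref{raise}
below is a form of his shift relation. The functional equation for $\Psi$ is in
\cite[\S 3]{chap_essouabri}, and the fact that its right-hand side vanishes at a
double zero is used in \cite[\S 4]{chap_essouabri} for Ehrhart polynomials. An
equivalent description of the $\beta_n$, by derivatives of $q$-antiderivatives,
is given in \cite{mouzaia_farhi}. The contribution here is to run the method of
Rodrigues directly on $\Psi$, starting from the definition of the $\beta_n$.

The proof of the general theorem occupies Sections \ref{notation} and
\ref{jacobi}, and the rest of the text gives complements. Section
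\ref{legendre} applies the same argument to the integrated $q$-Bernoulli
polynomials. Section \ref{recurrences} derives the three-term recurrences.
Section \ref{hankel} recovers all the Hankel determinants and Jacobi continued
fractions of \cite{chapoton_zeng}. The Stieltjes fractions of
\cite[\S 5]{chapoton_zeng} are deduced there from the Jacobi fractions, and we
do not repeat that step.

\section{Notation}
\label{notation}

Polynomials in $x$ have coefficients in $\QQ(q)$. For $m\in\ZZ$ and $k\geq0$, put
\[
  [m]=\frac{q^m-1}{q-1},\qquad
  \ris{m}{k}=[m][m+1]\cdots[m+k-1],\qquad [k]!=\ris{1}{k}.
\]
Note that $[-m]=-q^{-m}[m]$. The numbers $\beta_n$ and the linear form
$\Psi(x^n)=\beta_n$ are determined by Carlitz's relations
\begin{equation}
  \label{defbeta}
  \Psi\bigl(q(1+qx)^n-x^n\bigr)=
  \begin{cases} q-1 & (n=0),\\ 1 & (n=1),\\ 0 & (n\geq2).\end{cases}
\end{equation}
In particular $\Psi(1)=1$.

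Let $\sigma$ be the substitution $x\mapsto 1+qx$, and for $i\in\ZZ$ set
\[
  t=1+(q-1)x,\qquad \ell_i=[i]+q^ix=\frac{q^it-1}{q-1}.
\]
Then $\sigma t=qt$, $\sigma\ell_i=\ell_{i+1}$ and $\ell_0=x$. Define
\[
  \Delta f=\frac{\sigma f-f}{t},\qquad \nabla f=\frac{f-\sigma^{-1}f}{t}.
\]
As $t=\ell_1-x$, the quotient $\Delta x^n$ is a polynomial with leading term
$[n]x^{n-1}$. Hence $\Delta^n x^n=[n]!$, and $\Delta^n$ kills the polynomials of
degree less than $n$.

\begin{lemma}
  \label{parts}
  One has $\Psi(\Delta F)=F'(0)$ for every polynomial $F$. Consequently, if
  $\ell_1^2$ divides $G$, then for every polynomial $f$,
  \begin{equation}
    \label{eq:parts}
    \Psi(f\,\nabla G)=-\Psi(G\,\Delta f).
  \end{equation}
\end{lemma}
\begin{proof}
  The first claim is trivial for $F=1$, and is \eqref{defbeta} for $F=tx^n$.
  These polynomials form a basis. For the second, take $F=f\,\sigma^{-1}G$. It
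  is divisible by $x^2$, and $\Delta F=G\,\Delta f+f\,\nabla G$.
\end{proof}

From now on, $a,b\geq1$ and $c,d\geq0$ are integers, and $s=a+b+c+d$. As in
\cite{chapoton_zeng}, let $\asc(x,m)=\prod_{i=1}^m([i]+q^ix)$ and
$\desc(x,m)=\prod_{i=1}^m([i]-x)$ for $m\geq 0$, with $\desc(x,-1)=-1/x$. The
weight is the polynomial
\begin{align}
  w_{a,b,c,d}&=x^2\asc(x,a-1)\asc(x,b-1)\desc(x,c-1)\desc(x,d-1)\label{weight}\\
  &=(-1)^{c+d}q^{\binom c2+\binom d2}\prod_{-c<i<a}\ell_i\prod_{-d<j<b}\ell_j,
  \label{weight2}
\end{align}
where the second form comes from $[i]-x=-q^i\ell_{-i}$. Raising $a$ by one
multiplies the weight by $\ell_a$, and raising $c$ by one multiplies it by
$-q^c\ell_{-c}$.

\begin{lemma}
  \label{contig}
  One has
  \begin{align}
    \nabla w_{a+1,b+1,c,d}
    &=q^{-a-c-d}\bigl([s]\,w_{a+1,b,c,d}-[a+c][a+d]\,w_{a,b,c,d}\bigr)\label{step_a}\\
    &=q^{-c-d}\bigl(q^d[a+c][b+c]\,w_{a,b,c,d}-[s]\,w_{a,b,c+1,d}\bigr).\label{step_c}
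  \end{align}
\end{lemma}
\begin{proof}
  By \eqref{weight2}, the left-hand side is $\tau\,w_{a,b,c,d}$ with
  $\tau=(\ell_a\ell_b-\ell_{-c}\ell_{-d})/t$. This is a polynomial of degree one
  in $x$, with leading coefficient $q^{-c-d}[s]$. At the root of $\ell_j$, one
  has $t=q^{-j}$ and $\ell_i=[i-j]$. Evaluating $\tau$ at the roots of $\ell_a$
  and of $\ell_{-c}$ therefore gives
  \[
    \tau=q^{-a-c-d}\bigl([s]\ell_a-[a+c][a+d]\bigr)
        =q^{-d}[s]\ell_{-c}+q^{-c}[a+c][b+c].
  \]
  Multiply by $w_{a,b,c,d}$.
\end{proof}

\begin{lemma}
  \label{mass}
  The number $C_{a,b,c,d}=\Psi(w_{a,b,c,d})$ is
  \begin{equation}
    \label{eq:mass}
    C_{a,b,c,d}=q^{cd}\,\frac{[a+c-1]!\,[a+d-1]!\,[b+c-1]!\,[b+d-1]!}{[s-1]!}.
  \end{equation}
\end{lemma}
\begin{proof}
  Since $\ell_1^2$ divides $w_{a+1,b+1,c,d}$, formula \eqref{eq:parts} with
  $f=1$ shows that $\Psi$ kills \eqref{step_a} and \eqref{step_c}. So raising
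  $a$ multiplies $C_{a,b,c,d}$ by $[a+c][a+d]/[s]$, and raising $c$ multiplies it
  by $q^d[a+c][b+c]/[s]$. The right-hand side of \eqref{eq:mass} obeys the same
  rules. Both sides are symmetric in $a,b$ and in $c,d$, and equal $1$ at
  $(1,1,0,0)$.
\end{proof}

\section{Orthogonal polynomials and moments}

Let $(P_n)_{n\geq0}$ be polynomials with $\deg P_n=n$. A sequence $(\mu_n)$ with
$\mu_0=1$ is their sequence of \emph{moments} if the linear form
$x^n\mapsto\mu_n$ vanishes on $P_mP_n$ exactly when $m\neq n$.

\subsection{Polynomials of big $q$-Jacobi type}
\label{jacobi}

Fix $c$ and $d$, and drop them from the indices. The polynomials in question are
\begin{align}
  P_n^{a,b}(x)&=\pFq{3}{2}{q^{-n},\,q^{n+s-1},\,q^a(1+(q-1)x)}{q^{a+c},\,q^{a+d}}\notag\\
  &=\sum_{k=0}^n
  \frac{q^k\,\ris{-n}{k}\ris{n+s-1}{k}}{[k]!\,\ris{a+c}{k}\ris{a+d}{k}}\,
  \ell_a\ell_{a+1}\cdots\ell_{a+k-1}.\label{defP}
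\end{align}
The second line is the definition of the ${}_3\phi_2$ series, with the powers of
$1-q$ cancelled. The coefficient of $x^n$ is
\begin{equation}
  \label{lead}
  (-1)^nq^{na}\frac{\ris{n+s-1}{n}}{\ris{a+c}{n}\ris{a+d}{n}}\neq0.
\end{equation}
Let $p_n$ be the monic multiple of $P_n^{a,b}$.

Put $W_{a,b}=w_{a,b}/([a+c-1]!\,[a+d-1]!)$. Then \eqref{step_a} and \eqref{defP}
become
\begin{gather}
  -q^{a+c+d}\,\nabla W_{a+1,b+1}=W_{a,b}-[s]\,W_{a+1,b},\label{W1}\\
  W_{a,b}P_n^{a,b}=\sum_{k\geq0}
  \frac{q^k\ris{-n}{k}\ris{n+s-1}{k}}{[k]!}\,W_{a+k,b}.\label{W2}
\end{gather}

\begin{lemma}
  \label{raise}
  For $n\geq1$, one has
  $W_{a,b}P_n^{a,b}=-q^{a+c+d}\,\nabla\bigl(W_{a+1,b+1}P_{n-1}^{a+1,b+1}\bigr)$.
\end{lemma}
\begin{proof}
  Let $v_k=\ris{1-n}{k}\ris{n+s}{k}/[k]!$, which is zero for $k\geq n$. By
  \eqref{W2} and \eqref{W1}, the right-hand side is
  \[
    -q^{a+c+d}\sum_{k\geq0}q^kv_k\nabla W_{a+k+1,b+1}
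    =\sum_{k\geq0}v_k\bigl(W_{a+k,b}-[s+k]\,W_{a+k+1,b}\bigr).
  \]
  The coefficient of $W_{a,b}$ is $1$. For $k\geq1$, that of $W_{a+k,b}$ is
  \[
    \frac{v_{k-1}}{[k]}\bigl([k-n][n+s+k-1]-[k][s+k-1]\bigr)
    =\frac{v_{k-1}}{[k]}\,q^k[-n][n+s-1],
  \]
  as one sees by expanding the $q$-integers. These are the coefficients in
  \eqref{W2}.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.1]{chapoton_zeng}}]
  \label{main}
  For all integers $a,b\geq1$ and $c,d\geq0$, the numbers
  $\Psi(x^nw_{a,b,c,d})/C_{a,b,c,d}$ are the moments of the polynomials
  \eqref{defP}. More precisely, $\Psi(w_{a,b,c,d}\,p_mp_n)=\delta_{m,n}h_n$, where
  \begin{equation}
    \label{norm}
    h_n=(-1)^nq^{n(c+d)+\binom n2}\frac{[n]!}{\ris{n+s-1}{n}}\,C_{a+n,b+n,c,d}\neq0.
  \end{equation}
\end{theorem}
\begin{proof}
  Let $f$ be a polynomial. Since $\ell_1^2$ divides $W_{a+1,b+1}$, Lemma
  \ref{raise} and \eqref{eq:parts} give, for $n\geq 1$,
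  \[
    \Psi\bigl(W_{a,b}P_n^{a,b}f\bigr)
    =q^{a+c+d}\,\Psi\bigl(W_{a+1,b+1}P_{n-1}^{a+1,b+1}\,\Delta f\bigr).
  \]
  Apply this $n$ times and divide by \eqref{lead}. For all $n\geq0$, one gets
  \begin{equation}
    \label{master}
    \Psi(w_{a,b}\,p_nf)=\frac{(-1)^nq^{n(c+d)+\binom n2}}{\ris{n+s-1}{n}}\,
    \Psi\bigl(w_{a+n,b+n}\,\Delta^nf\bigr).
  \end{equation}
  Now $\Delta^np_m=0$ for $m<n$, and $\Delta^np_n=[n]!$. Lemma \ref{mass} shows
  that $h_n\neq0$.
\end{proof}

For $a=b=1$ and $(c,d)=(0,0)$, $(0,1)$, $(1,1)$, the weight is $1$, $-x$, $x^2$.
The moments are then $\beta_n$, $\beta_{n+1}/\beta_1$, $\beta_{n+2}/\beta_2$.
These are the three $q$-Hahn cases \cite[Theorems 2.1--2.3]{chapoton_zeng}.

\subsection{Polynomials of $q$-Legendre type}
\label{legendre}

Adjoin a variable $z$ to the field of coefficients. Let $u=y+(1+(q-1)y)x$, so
that $\beta_n(y)=\Psi(u^n)$ is the $q$-Bernoulli--Carlitz polynomial in the
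normalisation of \cite{chapoton_zeng}. Define a linear form $\Psi_z$ by
\[
  \Psi_z(x^n)=\frac1z\int_0^z\beta_n(y)\,dy.
\]

\begin{theorem}[{\cite[Theorem 2.6]{chapoton_zeng}}]
  \label{thmz}
  The $\Psi_z(x^n)$ are the moments of the polynomials
  \[
    \pFq{3}{2}{q^{-n},\,q^{n+1},\,q(1+(q-1)x)}{q,\,q(1+(q-1)z)}.
  \]
  The value of $\Psi_z$ on the square of the monic polynomial of degree $n$ is
  \begin{equation}
    \label{normz}
    \tilde h_n=(-1)^nq^{\binom n2}\,\frac{[n]!^4\asc(z,n)\desc(z,n)}{[2n]!\,[2n+1]!}.
  \end{equation}
\end{theorem}
\begin{proof}
  The double zero is replaced by two simple zeros, at $0$ and $z$. One has
  $\sigma u=1+qu$ and $1+(q-1)u=(1+(q-1)y)\,t$. So Lemma \ref{parts}, applied to
  the polynomial $x\mapsto F(u)$, gives $\Psi((\Delta F)(u))=F'(y)$. Integrating,
  \[
    \Psi_z(\Delta F)=\frac{F(z)-F(0)}{z}.
  \]
  Thus \eqref{eq:parts} holds for $\Psi_z$ whenever $\ell_1(\ell_1-z)$ divides $G$.

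  Take $c=d=0$ and $\tilde w_{a,b}=\prod_{0<i<a}\ell_i\prod_{0<j<b}(\ell_j-z)$.
  Since $\ell_a-x=[a]t$, the quotient $\nabla\tilde w_{a+1,b+1}/\tilde w_{a,b}$
  equals $\tau-[a]z$, with $\tau$ as in the proof of Lemma \ref{contig}. As
  $\tau$ is symmetric in $a,b$, this can be written in two ways:
  \[
    q^{-a}\bigl([a+b]\,\ell_a-[a]([a]+q^az)\bigr)
    =q^{-b}\bigl([a+b](\ell_b-z)-[b]([b]-z)\bigr).
  \]
  Using $\Psi_z(\nabla\tilde w_{a+1,b+1})=0$ and $\Psi_z(1)=1$, one obtains by induction
  \[
    \Psi_z(\tilde w_{a,b})=\frac{[a-1]!\,[b-1]!\,\asc(z,a-1)\desc(z,b-1)}{[a+b-1]!}.
  \]

  Replace $\ris{a+d}{k}$ by $\prod_{i=a}^{a+k-1}([i]+q^iz)$ in \eqref{defP} and
  \eqref{lead}. For $a=b=1$, this gives the polynomials of the statement. With
  $W_{a,b}=\tilde w_{a,b}/([a-1]!\asc(z,a-1))$, the relations \eqref{W1} and
  \eqref{W2} hold unchanged. Lemma \ref{raise} used nothing else, so
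  \eqref{master} holds for $\Psi_z$ and $\tilde w$. Take $a=b=1$ and $f=p_m$ with
  $m\leq n$.
\end{proof}

\section{Recurrences}
\label{recurrences}

Return to the setting of Theorem \ref{main}. Expanding $xp_n$ in the orthogonal
basis $(p_k)$ gives, with $p_{-1}=0$,
\begin{equation}
  \label{rec}
  p_{n+1}=(x+\alpha_n)p_n-\lambda_np_{n-1},
\end{equation}
where $\lambda_n=h_n/h_{n-1}$ for $n\geq1$. By \eqref{norm} and \eqref{eq:mass},
\begin{multline}
  \label{lambda}
  \lambda_n=-q^{n+c+d-1}\,\frac{[n][n+s-2]}{[2n+s-3][2n+s-2]^2[2n+s-1]}\\
  \times[n+a+c-1][n+a+d-1][n+b+c-1][n+b+d-1].
\end{multline}
The last two terms of \eqref{defP} show that the coefficient of $x^{n-1}$ in
$p_n$ is $\sum_{i=a}^{a+n-1}q^{-i}[i]-\gamma_n$, where $\gamma_0=0$ and
\[
  \gamma_n=q^{1-a-n}\,\frac{[n][n+a+c-1][n+a+d-1]}{[2n+s-2]}\qquad(n\geq1).
\]
Comparing the coefficients of $x^n$ in \eqref{rec} then gives
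\begin{equation}
  \label{alpha}
  \alpha_n=q^{-a-n}[a+n]+\gamma_n-\gamma_{n+1}.
\end{equation}

In the setting of Theorem \ref{thmz}, the same computation gives \eqref{alpha}
with $a=1$, $\gamma_0=0$ and, for $n\geq1$,
\[
  \gamma_n=\frac{[n]^2([n]+q^nz)}{q^n[2n]},\qquad
  \lambda_n=-\frac{q^{n-1}[n]^4([n]-z)([n]+q^nz)}{[2n-1][2n]^2[2n+1]}.
\]

\section{Hankel determinants and continued fractions}
\label{hankel}

By a classical theorem (see \cite[\S 2.7]{kratt_det}), the moments $\mu_n$ of a
monic orthogonal family with recurrence \eqref{rec} satisfy
\[
  \sum_{n\geq0}\mu_nX^n=
  \cfrac{1}{1+\alpha_0X-\cfrac{\lambda_1X^2}{1+\alpha_1X-\cfrac{\lambda_2X^2}{1+\alpha_2X-\cdots}}}.
\]
Section \ref{recurrences} therefore gives the Jacobi fraction of each sequence
of moments above. The determinants only require the norms.

\begin{theorem}[{\cite[Theorem 6.2]{chapoton_zeng}}]
  \label{det}
  With $h_k$ and $\lambda_k$ given by \eqref{norm} and \eqref{lambda},
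  \[
    \det_{0\leq i,j<n}\Psi(x^{i+j}w_{a,b,c,d})
    =\prod_{k=0}^{n-1}h_k
    =C_{a,b,c,d}^{\,n}\prod_{k=1}^{n-1}\lambda_k^{n-k}.
  \]
\end{theorem}
\begin{proof}
  The matrix is that of the bilinear form $(f,g)\mapsto\Psi(w_{a,b,c,d}fg)$ in
  the basis $(x^i)_{i<n}$. The change to the basis $(p_i)_{i<n}$ is
  unitriangular, and makes the matrix diagonal by Theorem \ref{main}.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{chapoton_zeng}}]
  The determinants $D_n(r)=\det_{0\leq i,j<n}\beta_{i+j+r}$ satisfy
  \begin{align*}
    D_n(0)&=(-1)^{\binom n2}q^{\binom n3}
      \prod_{k=0}^{n-1}\frac{[k]!^6}{[2k]!\,[2k+1]!},\\
    D_n(1)&=(-1)^{\binom{n+1}2}q^{\binom{n+1}3}
      \prod_{k=0}^{n-1}\frac{[k]!^3\,[k+1]!^3}{[2k+1]!\,[2k+2]!},\\
    D_n(2)&=(-1)^{\binom n2}q^{\binom{n+2}3}
      \prod_{k=0}^{n-1}\frac{[k]!\,[k+1]!^4\,[k+2]!}{[2k+2]!\,[2k+3]!},\\
    D_n(3)&=\Bigl(1+(-1)^nq^{\binom{n+2}2}\Bigr)\frac{[n]!\,[n+1]!^2}{[2n+2]!}\,D_n(2).
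  \end{align*}
  Moreover $\det_{0\leq i,j<n}\Psi_z(x^{i+j})=\prod_{k=0}^{n-1}\tilde h_k$, with
  $\tilde h_k$ as in \eqref{normz}.
\end{theorem}
\begin{proof}
  The first three formulas are Theorem \ref{det} for the weights $1$, $-x$ and
  $x^2$. The last assertion follows from Theorem \ref{thmz} by the same change
  of basis.

  For $D_n(3)$, write $Q_n$ and $R_n$ for the polynomials \eqref{defP} with
  parameters $(1,1,0,0)$ and $(1,1,1,1)$, and let $p_n$ be the monic multiple of
  $R_n$. For $i,j<n$, orthogonality allows $x^{j+1}$ to be reduced modulo $p_n$
  in $\Psi(x^2\cdot x^i\cdot x^{j+1})$. Multiplication by $x$ modulo $p_n$ has
  determinant $(-1)^np_n(0)$. Hence $D_n(3)=(-1)^np_n(0)D_n(2)$.

  Iterating Lemma \ref{raise} gives $Q_m=(-1)^mq^{\binom{m+1}2}\nabla^mG$, where
  $G=(\ell_1\cdots\ell_m/[m]!)^2$. The value $(\nabla^mG)(0)$ is $G(0)=1$ plus a
  combination of $G([-1]),\dots,G([-m])$, which all vanish. So
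  $Q_m(0)=(-1)^mq^{\binom{m+1}2}$. Finally, a shift of the summation index in
  \eqref{defP} gives
  \[
    Q_{n+1}(0)=1-q^{-n}[n+1][n+2]\,R_n(0).
  \]
  Solving for $R_n(0)$ and dividing by \eqref{lead} yields the stated value of
  $(-1)^np_n(0)$.
\end{proof}

\end{document}
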